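\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\Large Positive Liouville theorems for $p$-Laplacian type equations with a Fuchsian potential: the exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fraas and Pinchover conjectured that at a Fuchsian singular point $\zeta\in\{0,\infty\}$ of the equation
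$$-\Delta_p(u)+V|u|^{p-2}u=0\qquad\mbox{in } X\subset\R^d,$$
quotients of positive solutions have limits, and that the positive solution of minimal growth away from $\zeta$ is unique. We determine all $p$, $d$ and $\zeta$ for which each assertion is true, for isolated and for nonisolated singularities. In particular, the positive Liouville theorem in $\R^d$ holds for every Fuchsian potential if and only if $p=2$ or $d\le p\le4$. We also show that the strong comparison principle for such equations fails for every $p\ne2$.
\end{abstract}

\section{Introduction}\label{sec1}

The positive harmonic functions in $\R^d$ form a one-dimensional cone. So do those in a punctured ball which vanish on the sphere, and those in a ball which vanish on the sphere except at one point. These are the theorems of Liouville, Picard and Poisson, and they survive for linear operators of Fuchsian type \cite{Pin}. In this paper we decide when they survive for the quasilinear equation
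\begin{equation}\label{eq:1}
Q'(u):=-\Delta_p(u)+V|u|^{p-2}u=0\qquad\mbox{in } X.
\end{equation}
Here $1<p<\infty$, $\Delta_p(u)=\diver(|\nabla u|^{p-2}\nabla u)$, $X\subset\R^d$ is a domain, $d\ge2$, and $V\in L^\infty_{\rm loc}(X)$.

We work in the setting of Fraas and Pinchover \cite{FP}. Let $\hat X$ be the closure of $X$ in $\R^d\cup\{\infty\}$. The singular point $\zeta\in\pd\hat X$ is of one of two kinds:
\begin{enumerate}
\item $\zeta=0$, and $\zeta$ is isolated in $\pd X$ or lies on a $C^2$-portion of $\pd X$.
\item $\zeta=\infty$, and outside a ball $X$ is either everything (then $\zeta$ is called isolated) or a connected cone with $C^2$ boundary.
\end{enumerate}

\begin{definition}\label{def:1}
1. The potential $V$ is {\bf Fuchsian at $\zeta$} if $|x|^pV(x)$ is bounded near $\zeta$.

2. Let $\mathcal G_\zeta$ consist of the positive solutions defined near $\zeta$ which vanish continuously on the nearby part of $\pd X\sm\{\zeta\}$. The point $\zeta$ is {\bf regular} if $\lim_{x\to\zeta}u/v$ exists in $[0,\infty]$ for all $u,v\in\mathcal G_\zeta$.

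3. A positive solution $v$ in $X$ has {\bf minimal growth in a neighborhood of $\pd\hat X\sm\{\zeta\}$} (briefly, {\bf minimal growth}) if the following holds. Let $K'$ be a neighborhood of $\zeta$ with $\Gamma=\pd K'\cap X$ smooth, and let $u$ be a positive supersolution in $X\sm K'$ which is continuous up to $\Gamma$. Then $v\le u$ on $\Gamma$ implies $v\le u$ in $X\sm K'$.
\end{definition}

Uniqueness of positive solutions is always understood up to a constant factor.

\begin{conjecture}[{\cite[Conjecture 1.1]{FP}}]\label{conj}
Let $V$ be Fuchsian at $\zeta$, and let \eqref{eq:1} have a positive solution. Then
\begin{enumerate}
\item[(i)] $\zeta$ is regular;
\item[(ii)] there is exactly one positive solution of minimal growth.
\end{enumerate}
\end{conjecture}

For $p=2$ this is a theorem \cite{Pin}. In \cite{FP} it is shown that a solution of minimal growth exists and that (i) implies (ii). The conjecture is proved there for isolated $\zeta$ when $V$ is radial, and when $V$ is weakly Fuchsian. The latter means that finitely many successive dilation limits turn $Q'$ into the $p$-Laplacian, as happens if $|x|^pV\to0$. Later work obtained finer asymptotics \cite{FP2}, and treated variable coefficients with Morrey or Wolff class potentials \cite{GP1,GP2}, and Finsler operators \cite{Hou}. For boundary singularities see \cite{BBV}. The Liouville theorems in these papers need hypotheses beyond the Fuchsian bound. To our knowledge, the conjecture had not been decided for any $p\ne2$.

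We call $\zeta$ {\bf $p$-parabolic} if $|x|^{d-p}$ is bounded near $\zeta$, that is, if $\zeta=0$ and $p\le d$, or $\zeta=\infty$ and $p\ge d$. Our first result needs no additional hypothesis on $V$.

\begin{theorem}\label{thm:pos}
Let $1<p\le4$, let $V$ be Fuchsian at $\zeta$, and let \eqref{eq:1} have a positive solution.
\begin{enumerate}
\item[(a)] If $\zeta$ is $p$-parabolic, then assertion (ii) holds.
\item[(b)] If $p=d$, then assertion (i) holds as well.
\end{enumerate}
\end{theorem}

In every other nonlinear case the conjecture is false.

\begin{theorem}\label{thm:neg}
Let $p\ne2$, $d\ge2$ and $\zeta\in\{0,\infty\}$.
\begin{enumerate}
\item[(a)] If $p>4$ or $\zeta$ is not $p$-parabolic, then (ii) fails for some continuous Fuchsian potential. One can take $X=\R^d$ if $\zeta=\infty$, a punctured ball if $\zeta=0$, and a half-space in either case.
\item[(b)] If $p>4$ or $p\ne d$, then (i) fails for some continuous Fuchsian potential. One can take $X=\R^d\sm\{0\}$ or a half-space.
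\end{enumerate}
\end{theorem}

\begin{corollary}
Assertion (i) holds for all $X$ and $V$ if and only if $p=2$ or $p=d\in\{3,4\}$. Assertion (ii) holds for all $X$ and $V$ if and only if
$$p\le\min\{d,4\}\quad\mbox{when }\zeta=0,\qquad\qquad p=2\ \mbox{ or }\ d\le p\le4\quad\mbox{when }\zeta=\infty.$$
The answer is the same for isolated and for nonisolated singularities.
\end{corollary}

In \cite{FP} the isolated case of Conjecture~\ref{conj} is reduced to a strong comparison principle, which is Conjecture~3.1 there. Such principles are known for equations with a positive source term in certain ranges of $p$ \cite{DS,Le}. The counterexample of \cite{CT} concerns inhomogeneous inequalities and does not apply to solutions of \eqref{eq:1}; see \cite[Section~3]{FP}. Our construction disproves this second conjecture too.

\begin{theorem}\label{thm:scp}
For every $p\ne2$ and $d\ge2$ there are a ball in $\R^d$, a continuous potential, and positive solutions $u\le v$ of \eqref{eq:1} near the closed ball, which agree on a nonempty open subset of the ball but not on all of it.
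\end{theorem}

All the proofs regard $\log(v/u)$ as an electric potential in a medium whose conductivity is governed by $|\nabla u|^{p-2}$. In the counterexamples we choose $u$ so that the medium consists of thin conducting channels leading to $\zeta$, separated by insulating walls. The conductance of the channels must grow towards $\zeta$. At a $p$-parabolic point this forces $u$ to grow along walls on which $\nabla u=0$, as in Whitney's example \cite{Wh}. Such walls can insulate precisely when $p>4$.

The paper is arranged as follows. Section~\ref{sec2} collects the basic inequalities. Section~\ref{sec3} proves Theorem~\ref{thm:pos} for isolated singularities. The counterexamples are constructed in Section~\ref{sec4} and verified in Section~\ref{sec5}. Section~\ref{sec6} treats nonisolated singularities, and the appendix supplies the Whitney-type function.

\section{Preliminaries}\label{sec2}

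Let $t=\log|x|$ if $\zeta=\infty$ and $t=-\log|x|$ if $\zeta=0$, so that $t\to+\infty$ at $\zeta$. A {\bf slab} is a set $\{x\in X\mid t_1\le t\le t_2\}$. Its length is $t_2-t_1$, and its {\bf faces} are the parts where $t=t_1$ and $t=t_2$. We write
$$D=|x|\nabla,\quad \dd\mu=|x|^{-d}\dd x,\quad A(\xi)=|\xi|^{p-2}\xi,\quad q=\min\{p,2\},\quad\bar q=\max\{p,2\}.$$
The letters $c,C$ denote positive constants, and $\asymp$ denotes two-sided comparability. For positive functions $u,v$ we put
\begin{gather*}
f=\log u,\qquad g=\log v,\qquad w=g-f,\qquad \dd\nu=u^p|x|^{d-p}\dd\mu,\\
a=(|Df|+|Dw|)^{p-2},\qquad \Phi(x,\xi)=(|Df(x)|+\xi)^{p-2}\xi^2\quad(\xi\ge0),
\end{gather*}
with $\Phi(x,0)=0$, and $a=0$ where $Df=Dw=0$. The function $\Phi(x,\xi)/\xi$ increases with $\xi$, and $\Phi(x,\lambda\xi)\le\lambda^{\bar q}\Phi(x,\xi)$ for $\lambda\ge1$.

We use the following known facts.
\begin{enumerate}
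\item[(F1)] If $|V|\le CR^{-p}$ in $B_{2R}(x_0)$, then positive solutions satisfy $|\nabla u|\le C'u/R$ in $B_R(x_0)$. Bounded solutions with bounded potentials obey uniform local $C^{1,\alpha}$ estimates. These hold up to $C^2$ boundary portions carrying $C^{1,\alpha}$ data \cite{Tr,Di,Lie}.
\item[(F2)] If \eqref{eq:1} has a positive solution, then the Dirichlet problem in a smooth domain $\Omega\Subset X$ with smooth positive data has a unique positive solution, and the weak comparison principle holds in $\Omega$ \cite{GS,PP}.
\item[(F3)] Let $V$ be Fuchsian at $\zeta$ and $u,v\in\mathcal G_\zeta$. The infimum and supremum of $w$ over $\{t=T\}$ stay a bounded distance apart, and have limits $m\le M$ in $[-\infty,\infty]$ as $T\to\infty$. If $u,v$ have minimal growth, then $m\le w\le M$ in $X$ \cite[Section~4]{FP}.
\end{enumerate}
We call $u,v$ an {\bf oscillating pair} if $-\infty<m<M<\infty$. By (F3), $\zeta$ is regular unless such a pair exists, and two nonproportional solutions of minimal growth form such a pair.

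In terms of $f$, equation \eqref{eq:1} reads
\begin{equation}\label{eq:V}
V=\diver A(\nabla f)+(p-1)|\nabla f|^p.
\end{equation}
Let $v$ be a solution and $u$ a supersolution, and put $G=A(\nabla g)-A(\nabla f)$. Subtraction gives a form of Picone's inequality (cf.\ \cite{AH}): in the weak sense,
\begin{equation}\label{eq:picone}
\diver(v^pG)\ge v^p\,\Pi,\qquad \Pi:=|\nabla g|^p+(p-1)|\nabla f|^p-pA(\nabla f)\cdot\nabla g\ge0.
\end{equation}
Moreover, $\Pi=0$ only where $\nabla w=0$.

\begin{lemma}[Caccioppoli inequalities]\label{lem:cacc}
Let $u,v$ be positive solutions in a bounded open set $\Omega$ with $0\notin\overline\Omega$, and let $f,g\in W^{1,p}(\Omega)\cap C(\overline\Omega)$. Let $z=(\pm w+c_0)_+$ with $c_0\in\R$, and let $0\le\eta\le1$ be Lipschitz with $\eta z=0$ on $\pd\Omega$. Then, with $C=C(p,\sup|w|)$,
\begin{align}
\int_\Omega\eta^2a|Dz|^2\dd\nu&\le C\int_\Omega az^2|D\eta|^2\dd\nu,\label{eq:C1}\\
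\int_\Omega\eta^{\bar q}\,\Phi(x,|Dz|)\dd\nu&\le C\int_\Omega\Phi(x,z|D\eta|)\dd\nu.\label{eq:C2}
\end{align}
In particular ($\eta=1$), $w$ obeys the maximum and minimum principles in $\Omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:picone}, both $v^pG$ and $-u^pG$ have nonnegative divergence. Also $G\cdot\nabla w\asymp|G||\nabla w|\asymp|x|^{-p}a|Dw|^2$. Put $\varphi(\xi)=\Phi(x,\xi)/\xi$. Testing with $\eta^jz$ gives
$$\int\eta^j\,\Phi(x,|Dz|)\dd\nu\le C_1\int\eta^{j-1}z|D\eta|\,\varphi(|Dz|)\dd\nu.$$
For $j=2$ the Cauchy--Schwarz inequality yields \eqref{eq:C1}. Let $j=\bar q$. The part of the right side where $2C_1z|D\eta|\le\eta|Dz|$ is absorbed on the left. Elsewhere $\eta^{\bar q-1}\varphi(|Dz|)\le\varphi(\eta|Dz|)\le C\varphi(z|D\eta|)$, and \eqref{eq:C2} follows.
\end{proof}

The next criterion is a variant of \cite[Theorem 7.1]{PT}.

\begin{lemma}\label{lem:min}
Let $v$ be a positive solution in $X\ne\R^d$. Suppose that $|\nabla v|$ and $v/\dist(\cdot,\pd X)$ lie in $L^p(X\sm K')$ for every neighborhood $K'$ of $\zeta$. Then $v$ has minimal growth.
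\end{lemma}

\begin{proof}
Let $u,K',\Gamma$ be as in Definition~\ref{def:1}. For $\eps>0$ put $\psi=\min\{(w-\eps)_+,1\}$, which vanishes near $\Gamma$. Take cutoffs $\eta_j$ of compact support in $X$, eventually equal to $1$ on each compact set, with $|\nabla\eta_j|\le C/\dist(\cdot,\pd X)$. Then $\|v\nabla\eta_j\|_p\to0$, all norms being over $X\sm K'$.

We have $G\cdot\nabla\psi\ge0$ and $|G|^{p/(p-1)}\le C(\Pi+|\nabla g|^p)$. Testing \eqref{eq:picone} with $\eta_j^p\psi$ therefore gives
$$I_j:=\int\eta_j^p\psi v^p\Pi\dd x\le C\big(I_j+\|\nabla v\|_p^p\big)^{1-1/p}\|v\nabla\eta_j\|_p.$$
Hence $I_j\to0$ and $\psi$ is locally constant. Thus $\psi=0$, and we let $\eps\to0$.
\end{proof}

\section{Behavior of solutions near a nonregular isolated point}\label{sec3}

In this section $\zeta$ is an isolated Fuchsian singularity and $u,v$ is an oscillating pair. Constants may depend on $u$ and $v$. After a dilation, both are solutions in $\{t>-5\}$ and the Fuchsian bound holds there. Let $\bar f(t)$ be the value of $f$ along a fixed ray, and put
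$$\rho(t)=e^{p\bar f(t)}|x|^{d-p}.$$
By (F1), $\log\rho$ is Lipschitz for $t\ge-4$, and in this region
\begin{equation}\label{eq:basic}
|Df|+|Dw|\le C,\qquad \dd\nu\asymp\rho\dd\mu,\qquad c|Dw|^{\bar q}\le a|Dw|^2\le C.
\end{equation}
We first show that $\rho$ varies exponentially. Then we show that $u$ cannot do so if $p\le4$.

\begin{lemma}\label{lem:dich}
There is $c>0$ such that either $\rho(t)\ge e^{ct}$ for all large $t$, or $\rho(t)\le e^{-ct}$ for all large $t$.
\end{lemma}

\begin{proof}
On each distant slab $S$ of length $1$, the oscillation of $w$ is at least $(M-m)/2$. By \eqref{eq:basic} and Poincar\'e's inequality, $\int_S|Dw|\dd\mu\ge c$. Apply \eqref{eq:C2} to $w-\inf w$ with a cutoff depending on $t$. For $t_1$ large and $t_2\ge t_1+1$ we get
$$\int_{t_1}^{t_2}\rho\dd t\le C\big(\rho(t_1)+\rho(t_2)\big).$$
If $\int^\infty\rho=\infty$, then $\int_{t_1}^t\rho\le2C\rho(t)$ for large $t$, and $\rho$ grows exponentially. Otherwise $\int_t^\infty\rho\le C\rho(t)$, so this integral decays exponentially. So does $\rho$, since $\log\rho$ is Lipschitz.
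\end{proof}

\begin{lemma}\label{lem:low}
If $u,v$ are positive solutions in $X$ and $u$ has minimal growth, then the first alternative of Lemma~\ref{lem:dich} holds.
\end{lemma}

\begin{proof}
Let $Q(\varphi)=\int(|\nabla\varphi|^p+V|\varphi|^p)\dd x$. Exhaust $X\cap\{t<0\}$ by Lipschitz open sets $X_j\Subset X$ containing $\{-3<t<0\}$. Let $u_j$ minimize $Q$ on $X_j$ among the functions $0\le\varphi\le u$ which equal $u$ on $\{t=0\}$ and $0$ on the rest of $\pd X_j$. Both obstacles are solutions, so $u_j$ is a solution.

By (F1), a subsequence converges in $C^1_{\rm loc}$ to a positive solution $\tilde u\le u$ which takes the values of $u$ continuously on $\{t=0\}$. Minimal growth gives $\tilde u=u$.

Fix $T>0$ and extend $u_j$ by zero. Define $\varphi_j$ as $u_j$ for $t\le-2$, as $(t+2)u-(t+1)u_j$ for $-2\le t\le-1$, as $u$ for $-1\le t\le T$, and as $(T+1-t)_+u$ for $t\ge T$. Let
$$\mathcal F(u,s)=\int_{t=s}uA(\nabla u)\cdot n,$$
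where the normal $n$ points towards $\zeta$. The region $\{t<-2\}$ contributes $\mathcal F(u_j,-2)$ to $Q(\varphi_j)$, and this tends to $\mathcal F(u,-2)$. The contribution of $\{-2<t<T\}$ tends to $\mathcal F(u,T)-\mathcal F(u,-2)$. Hence $\lim Q(\varphi_j)\le C\rho(T)$.

Picone's inequality \cite{AH} gives $Q(\varphi_j)\ge\int\mathcal L(\varphi_j)\dd x$, where
$$\mathcal L(\varphi)=|\nabla\varphi|^p+(p-1)\varphi^p|\nabla g|^p-p\varphi^{p-1}A(\nabla g)\cdot\nabla\varphi\ge0.$$
Thus $\int_{0<t<T}\mathcal L(u)\dd x\le C\rho(T)$. Since $\mathcal L(u)>0$ where $\nabla w\ne0$, we obtain $\liminf\rho>0$.
\end{proof}

\begin{lemma}\label{lem:path}
The two faces of every sufficiently distant slab are joined inside the slab by a path on which $w>(m+3M)/4$.
\end{lemma}

\begin{proof}
For $t_0$ large, the open set $\{t>t_0,\ w>(m+3M)/4\}$ meets every sphere $\{t=T\}$ with $T>t_0$. If one of its components extends to $\zeta$, it crosses all distant slabs. Otherwise every component reaches $\{t=t_0\}$, by the maximum principle, and the conclusion follows again.
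\end{proof}

Let $C_0$ bound the oscillation of $f$ on slabs of length $2$. Fix $\ell\ge5$, and call the slab $\{t_1\le t\le t_1+\ell\}$ {\bf steep} if $|\bar f(t_1+\ell)-\bar f(t_1)|\ge2C_0+1$. The next lemma is the source of the restriction $p\le4$.

\begin{lemma}\label{lem:cut}
Let $1<p\le4$, and let $S$ be a distant steep slab. Let $0\le\phi\le1$ be a Lipschitz function of $w$ which vanishes where $w\ge(m+M)/2$. Then there is a Lipschitz function $\eta:S\to[0,1]$, equal to $0$ on one face and to $1$ on the other, such that
\begin{equation}\label{eq:cut}
\int_{S\cap\{\phi=1\}}a|D\eta|^2\dd\mu\le C\,\mu\big(S\cap\{D\phi\ne0\}\big)^{1/d}\int_Sa|D\phi|^2\dd\mu.
\end{equation}
The constant may depend on $\ell$, but not on $S$ or $\phi$.
\end{lemma}

\begin{proof}
Rescale so that $S=\{1\le|x|\le e^\ell\}$, and put $r=2d/(d+1)$. By H\"older's inequality it suffices to bound the left side by $C\|a^{1/2}\nabla\phi\|_r^2$. By Lemma~\ref{lem:path} and \eqref{eq:basic}, $\phi$ vanishes within a fixed distance of a path $\gamma$ joining the faces. By steepness there is $c_0$ such that
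$$\eta_0=\min\{1,(f-c_0)_+\}$$
equals $0$ on the subslab of length $2$ at one end of $S$, and $1$ on the one at the other end. Note that $|\nabla\eta_0|\le|\nabla f|$.

Suppose $p\le2$. Then $a|D\eta_0|^2\le|Df|^p\le C$, and $a\ge c$ where $\nabla\phi\ne0$. The Sobolev--Poincar\'e inequality $\|\phi\|_2\le C\|\nabla\phi\|_r$ shows that $\eta=\eta_0$ works.

Suppose $2<p\le4$. Then $a\le C$ and $|\nabla f|^2\le Ca$. We correct $\eta_0$ by a Helmholtz decomposition. Extend the field $J=\phi\nabla\eta_0$ by zero to $\R^d$. Its curl is the bounded function
$$\omega_{ij}=\pd_iJ_j-\pd_jJ_i=\pd_i\phi\,\pd_j\eta_0-\pd_j\phi\,\pd_i\eta_0,\qquad |\omega|\le C|\nabla f||\nabla\phi|\le Ca^{1/2}|\nabla\phi|.$$
Let $\mathcal N$ be the fundamental solution of $\Delta$, and put $\Theta=\sum_i\pd_i\mathcal N*J_i$ and $Y_j=\sum_i\pd_i\mathcal N*\omega_{ij}$. Then $J=\nabla\Theta+Y$, and $\Theta$ is Lipschitz. Since $\nabla\mathcal N\in L_{\rm loc}^{2d/(2d-1)}$, Young's inequality gives $\|Y\|_{L^2(S)}\le C\|\omega\|_r$.

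Both $J$ and $\omega$ vanish within a fixed distance of the connected set $\pd S\cup\gamma$. Within half that distance, $|\nabla\Theta|=|Y|\le C\|\omega\|_1$. Any two points of $\pd S$ are joined in this smaller neighborhood by a polygon of bounded length. After subtracting a constant, we therefore have $|\Theta|\le C_1\|\omega\|_r$ on $\pd S$.

If $C_1\|\omega\|_r>1/4$, take $\eta=\eta_0$. The left side of \eqref{eq:cut} is then at most $C\le C'\|\omega\|_r^2$. Otherwise take
$$\eta=\min\big\{1,\big(2(\eta_0-\Theta)-\tfrac12\big)_+\big\}.$$
This function agrees with $\eta_0$ on $\pd S$. On $\{\phi=1\}$ we have $|\nabla\eta|\le2|J-\nabla\Theta|=2|Y|$, so the left side is again at most $C\|\omega\|_r^2$.
\end{proof}

\begin{proposition}\label{prop:key}
If $1<p\le4$, then $\bar f(t)=o(t)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Suppose that $|\bar f(t)|\ge2\eps t$ along a sequence $t\to\infty$. Fix $\ell\ge5$ with $\eps\ell\ge2C_0+1$. Across a slab $\{j\ell\le t\le(j+1)\ell\}$, the function $\bar f$ changes by at most $\eps\ell$ if the slab is not steep, and by at most $C\ell$ in any case. So the steep slabs have positive upper density.

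Consequently, for every integer $K$ there are arbitrarily distant nonoverlapping steep slabs $S_{-K},\dots,S_K$, in this order, inside one slab of length $CK$. Here and below constants do not depend on $K$. Let $U_i$ be the smallest slab containing $S_{-i}\cup S_i$, and let $\rho_0$ be a value of $\rho$ on $S_0$.

We run an iteration of De Giorgi type. Put $z=w-m$ and $\lambda_k=2^{-k-1}(M-m)$. Take the slabs so distant that the minimum of $z$ on every sphere $\{t=T\}\subset U_K$ has modulus at most $\lambda_{2K+1}$. Define
$$I(k,i)=\lambda_k^{-2}\int_{U_i\cap\{z<\lambda_k\}}a|Dz|^2\dd\nu,\qquad \sigma(k,i)=\mu\big((S_{-i}\cup S_i)\cap\{\lambda_{k+1}<z<\lambda_k\}\big).$$

Let $1\le i\le K$ and $0\le k<2K$. Let $\phi$ equal $1$ where $z\le\lambda_{k+1}$ and $0$ where $z\ge\lambda_k$, and be affine in $z$ in between. Lemma~\ref{lem:cut}, applied on $S_{-i}$ and on $S_i$, gives a cutoff $\eta$ which is $1$ on $U_{i-1}$ and $0$ outside $U_i$ (replace $\eta$ by $1-\eta$ on either slab if needed). Use it in \eqref{eq:C1} with the function $(\lambda_{k+1}-z)_+\le\lambda_k$, which is supported in $\{\phi=1\}$. Since $\rho$ is comparable to a constant on each $S_{\pm i}$,
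\begin{equation}\label{eq:iter}
I(k+1,i-1)\le C\sigma(k,i)^{1/d}I(k,i).
\end{equation}

For each $i$ we have $\sum_k\sigma(k,i)\le C$. Averaging over $0\le k_0<K$, we find $k_0$ with $\sum_{j=0}^{K-1}\sigma(k_0+j,K-j)\le C$. The product of these $K$ numbers is at most $(C/K)^K$. Also $I(k_0,K)\le C^K\rho_0$ by \eqref{eq:basic}. Hence \eqref{eq:iter} gives
\begin{equation}\label{eq:upper}
I(k_0+K,0)\le C^KK^{-K/d}\rho_0.
\end{equation}

On the other hand, let $\lambda=\lambda_{k_0+K}\ge c4^{-K}$. In the rescaled slab $S_0$, the function $(\lambda-z)_+$ is at least $\lambda/4$ on a ball of radius $c\lambda$, and vanishes on a ball of fixed radius. Poincar\'e's inequality gives $\int_{S_0\cap\{z<\lambda\}}|Dz|\dd\mu\ge c\lambda^{d+1}$. By \eqref{eq:basic} and H\"older's inequality, $I(k_0+K,0)\ge C^{-K}\rho_0$. This contradicts \eqref{eq:upper} for large $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos} for isolated $\zeta$]
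(a) Existence is known \cite[Section~2]{FP}. Two nonproportional solutions of minimal growth would form an oscillating pair with $\rho\ge e^{ct}$, by Lemma~\ref{lem:low}. Since $|x|^{d-p}$ is bounded near $\zeta$, this contradicts Proposition~\ref{prop:key}.

(b) If $p=d$, then $\log\rho=p\bar f$. So Lemma~\ref{lem:dich} and Proposition~\ref{prop:key} exclude every oscillating pair.
\end{proof}

\section{Construction of the potential}\label{sec4}

We treat two cases together:
\begin{center}
(A) $p\ne2$ and $\zeta$ is not $p$-parabolic;\qquad (B) $p>4$.
\end{center}
We prescribe $u=e^f$ and define $V$ by \eqref{eq:V}. There are two parameters, $L\ge1$ and $\beta>0$. In case (A), $\beta$ is arbitrary and $L$ will be large. In case (B), $L=1$ and $\beta$ will be large. Constants $c,C$ may depend on these parameters. The constants $\alpha,N,\Lambda_0,\Lambda_1,\Lambda,q_1$ below do not.

Let $\vartheta\in[0,\pi]$ be the angle between $x$ and the positive $x_d$-axis. Put
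$$\tau=t/L,\qquad y=4-20\,|\vartheta-\tfrac12|.$$
On each of the two {\bf sides} $\{\vartheta<1/2\}$ and $\{\vartheta>1/2\}$, axially symmetric functions are functions of $(\tau,y)$. For them, $|D\,\cdot\,|$ is comparable to the length of the gradient in the $(\tau,y)$-plane. On $\{-1\le y\le3\}$, the measure $\mu$ is comparable to $\dd\tau\dd y$. Distances in Sections~\ref{sec4} and~\ref{sec5} are measured in this plane.

Case (B) uses the following lemma, which is proved in the appendix.

\begin{lemma}\label{lem:wh}
Let $p>4$ and $\mathcal R=[0,\frac12]\times[-1,2]$. There are $\alpha\in(\frac2{p-2},1)$, $\Lambda_0>1$, a H\"older homeomorphism $H$ of $\mathcal R$, a function $h\in C^{1,\alpha}(\mathcal R)$ and a compact set $E$ with these properties.
\begin{enumerate}
\item[(a)] Near $\pd\mathcal R$, $H$ is the identity and $h=\psi_0(\tau)$. Here $\psi_0$ is smooth, equals $0$ near $(-\infty,0]$, and equals $1$ near $[\frac12,\infty)$.
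\item[(b)] $\nabla h=0$ on $E$ and on the curves $H^{-1}\{y=5^{-n}\}$, $n\ge0$. Off $E$, $h$ is smooth and $|\nabla^2h|\le C\dist(\cdot,E)^{\alpha-1}$.
\item[(c)] The strips $Z_n=\{\frac25<5^ny<\frac35\}$, $n\ge0$, do not meet $H(E)$. On $Z_n$, the function $h\circ H^{-1}$ depends on $\tau$ only. Moreover, $H^{-1}$ agrees there with a diffeomorphism which, together with its inverse, has $C^2$ norm at most $C\Lambda_0^n$.
\end{enumerate}
\end{lemma}

In case (B), set $H=\mathrm{id}$ and $h=\psi_0(\tau)$ on $\{\tau\le1\}\sm\mathcal R$. Then extend by
$$H(\tau+1,y)=H(\tau,y)+(1,0),\qquad h(\tau+1,y)=h(\tau,y)+1\qquad(\tau\ge0).$$
In case (A), set $H=\mathrm{id}$ and $h=0$ everywhere.

Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,\frac34]$ and $\chi(\tau+1)=\chi(\tau)+1$. For $y>0$ put
$$s=\chi(\tau)+\log_5y.$$
The level curves of $s$ are staircases descending to the line $y=0$. Let $s_0=\frac12$ if $p>2$, and $s_0=0$ if $p<2$. For each integer $k\ge0$ let
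$$P_k=\theta(1-\sigma^2-\theta),\qquad\mbox{where }\ \sigma=20(s-k+s_0),\quad\theta=5^{k+2-\tau}.$$
The sets $\{P_k\ge0\}$ are disjoint, and on them $y\asymp\theta$ and $y<1/5$. The only critical value of $P_k$ is $1/4$. Fix a large integer $N$ with $N(p-1)>2$. Define $F$ by $F(0)=0$ and $F'(P)=[P(\frac18-P)]_+^N$, and put
\begin{equation}\label{eq:f}
b=\sum_{k\ge0}F(P_k),\qquad f=\beta\,(h+b\circ H),
\end{equation}
with $b=0$ for $y\le0$. We use this formula on both sides. Note that $f=0$ near $\{\tau\le0\}$, and that $f$ depends only on $\tau$ when $y\notin(-1,2)$.

On $\{P_k>0,\ \theta\le1/25\}$, differentiation gives $|\pd_yP_k|\asymp|\sigma|$, $|\nabla P_k|\asymp|\sigma|+\theta$ and $|\nabla^2P_k|\le C/\theta$. Since $P_k\le\theta$, on this set
\begin{equation}\label{eq:b}
|\pd_yb|\asymp P_k^N|\sigma|,\qquad|\nabla b|\asymp P_k^N(|\sigma|+\theta),\qquad|\nabla^2b|\le CP_k^{N-1}.
\end{equation}

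\begin{lemma}\label{lem:V}
For $N$ large, $A(\nabla f)$ is of class $C^1$, and the potential \eqref{eq:V} is continuous with $|x|^p|V|\le C$.
\end{lemma}

\begin{proof}
All estimates below are uniform under integer shifts of $\tau$, which gives the bound on $V$.

Let $p<2$. The field $F'(P_k)^{p-1}A(\nabla P_k)$ is $C^1$, because $\nabla P_k\ne0$ where $0\le P_k\le1/8$. For small $\theta$, \eqref{eq:b} gives $|\nabla b|^{p-2}|\nabla^2b|\le CP_k^{N(p-1)+p-3}$, and the exponent is positive.

Let $p>2$, so that $A$ is $C^1$. If $5^{N-1}>\Lambda_0^2$, then $b\circ H$ has bounded $C^2$ norm, by \eqref{eq:b} and Lemma~\ref{lem:wh}(c). Indeed, in each translate of $\mathcal R$ the sets $\{P_k\ge0\}$ lie in the strips $Z_n$, with $\theta\asymp5^{-n}$. This settles case (A), where we may take $\Lambda_0=1$.

In case (B), $\nabla f$ vanishes on the translates of $E$. At distance $\delta$ from them, $|\nabla f|\le C\delta^\alpha$ and $|\nabla^2f|\le C\delta^{\alpha-1}$. So $A(\nabla f)=O(\delta^{\alpha(p-1)})$, and its derivative is $O(\delta^{\alpha(p-1)-1})$. Since $\alpha(p-1)>1$, the claim follows.
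\end{proof}

Write $(\hat\tau,\hat y)=H(\tau,y)$ and $\hat s=s\circ H$. Then $\hat\tau$ and $\tau$ have the same integer part. For $k\ge1$, the $k$-th {\bf wall} is the curve $W_k=\{\hat s=k,\ \tau\ge k\}$. Its two {\bf bands} are the sets
$$0.47\le\pm(\hat s-k)\le0.49.$$
The next lemma says that bands conduct and that walls insulate against small potential differences. The strict inequality $q_1>q$ is where $p\ne2$ is used.

\begin{lemma}\label{lem:geo}
There are $\Lambda>1$ and $q_1>q$ such that the following hold for all $k\ge1$ and $n\ge8$.
\begin{enumerate}
\item[(a)] On the part of the bands of $W_k$ where $|\tau-k-n|\le3$, we have $\Phi(x,\xi)\ge c\Lambda^{-n}\xi^q$. There the Jacobian matrix of $(\tau,y)\mapsto(\hat\tau,\hat s)$ and its inverse are bounded by $C\Lambda^n$.
\item[(b)] For every $0<\xi\le1$ there is $0<\gamma<1/2$ such that, within distance $\gamma$ of $W_k\cap\{|\tau-k-n|\le2\}$,
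$$|\hat s-k|\le\tfrac1{40}\qquad\mbox{and}\qquad\Phi(x,\xi/\gamma)\le C\Lambda^n\xi^{q_1}.$$
\item[(c)] Let $I$ be a segment on which $\tau-k-n$ is a constant in $[\frac12,\frac34]$, with one endpoint in each band of $W_k$. If a Lipschitz function $\varphi$ vanishes at both endpoints, then
$$\int_I\Phi(x,5^n|\varphi|)\dd y\le C\int_I\Phi(x,|\pd_y\varphi|)\dd y.$$
\end{enumerate}
\end{lemma}

\begin{proof}
In the regions concerned, the relevant $P_k$ or $P_{k+1}$ has $\theta\le1/25$ and $\theta\asymp5^{-n}$.

(a) If $p<2$, then $f=0$ near the bands, so $\Phi=\xi^p$. If $p>2$, the bands lie in $\{P_k>0\}$ and $\{P_{k+1}>0\}$, with $\frac15\le|\sigma|\le\frac35$. There $|\pd_y(f\circ H^{-1})|=\beta|\pd_yb|\ge c5^{-Nn}$. Now use $\Phi\ge|Df|^{p-2}\xi^2$ and Lemma~\ref{lem:wh}(c). The Jacobian bounds follow from the same lemma and the formula for $s$.

(b) By H\"older continuity of $H$, there is $\Lambda_1$ such that $|\hat s-k|\le1/40$ within distance $\gamma_0=c\Lambda_1^{-n}$ of the given arc. In case (A) take $\gamma=\gamma_0$. If $p>2$, then $f=0$ in this neighborhood and $\Phi(x,\xi/\gamma)=(\xi/\gamma)^p$, so $q_1=p$ works. If $p<2$, then $|Df|\ge c5^{-(N+1)n}$ there by \eqref{eq:b}. Since $\Phi(x,\xi/\gamma)\le|Df|^{p-2}(\xi/\gamma)^2$, the value $q_1=2$ works.

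In case (B) take $\gamma=\gamma_0\sqrt\xi$. In the neighborhood $b\circ H=0$, and $\nabla h=0$ on $W_k$. So $|Df|\le C\gamma^\alpha$, and
$$\Phi(x,\xi/\gamma)\le C\big(\gamma^{\alpha(p-2)-2}\xi^2+\gamma^{-p}\xi^p\big)\le C\big(\xi^{1+\alpha(p-2)/2}+\Lambda_1^{pn}\xi^{p/2}\big).$$
Both exponents of $\xi$ exceed $2$.

(c) Let $\Psi(\xi)/\xi$ be nondecreasing. Let $\varphi$ vanish at one end of an interval $I'$ of length at most $\delta$, and have modulus $\varphi_1$ at the other end. The set where $|\varphi'|\ge\varphi_1/2\delta$ contributes at least $\varphi_1/2$ to $\int|\varphi'|$. Hence
\begin{equation}\label{eq:jensen}
\delta\,\Psi(\varphi_1/2\delta)\le\int_{I'}\Psi(|\varphi'|).
\end{equation}
On $I$ we have $|Df|\asymp|\nabla b|$, and $|I|\asymp5^{-n}$. Let $x\in I$; if $p<2$, assume for now that $|\sigma|\ge1/5$ at $x$. Move from $x$ to the endpoint of $I$ which is reached without crossing $W_k$. By \eqref{eq:b}, up to constant factors, $|\nabla b|$ increases along the way if $p>2$ and decreases if $p<2$. In both cases $\Phi(x',\cdot)\ge c\,\Phi(x,\cdot)$ at the points $x'$ that we pass. So \eqref{eq:jensen} gives
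$$\Phi(x,5^n|\varphi(x)|)\le C5^n\int_I\Phi(\cdot,|\pd_y\varphi|)\dd y.$$
If $p<2$ and $|\sigma|<1/5$ at $x$, then $|Df(x)|\ge c|\sigma|\max_I|Df|$. The same bound then holds with an extra factor $|\sigma|^{p-2}$, which is integrable in $\sigma$. Integration over $I$ finishes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:neg} and \ref{thm:scp}}\label{sec5}

If $\zeta=\infty$, let $X=\R^d$ and $u=e^f$. If $\zeta=0$, then $p>2$, and we let $X=B_2\sm\{0\}$. In that case $u=e^f$ in $B_1\sm\{0\}$, and we continue $u$ as a smooth positive radial function which is $p$-harmonic near $\pd B_2$ and vanishes on $\pd B_2$. In both cases $V$ is given by \eqref{eq:V}. For $\tau\ge0$ we have $\dd\nu\asymp e^{\kappa\tau}\dd\mu$, where
$$\kappa=|d-p|L\quad\mbox{in case (A)},\qquad\kappa=p\beta\pm(d-p)\quad\mbox{in case (B)}.$$
Put $\lambda=\Lambda^5e^{-\kappa}$. Since $q_1>q$, we can fix the parameters so that
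\begin{equation}\label{eq:kappa}
\lambda<1\qquad\mbox{and}\qquad\Lambda e^\kappa\lambda^{q_1/q}<1.
\end{equation}
On each side, let $\Omega_k=\{\tau\ge k,\ \hat y\le5^{k-\chi(\hat\tau)}\}$ be the region enclosed by the wall $W_k$. The two copies of $\Omega_1$ play the role that two disjoint massive sets play in linear potential theory \cite{Gr}.

\begin{proposition}\label{prop:ex}
For small $\eps>0$ there is a solution $v=ue^w$ in $X$ with $0\le w\le\eps$ and the following properties. As $\tau\to\infty$ along $W_1$, $w$ tends to $0$ on the side $\vartheta<1/2$ and to $\eps$ on the side $\vartheta>1/2$. On both sides, $\int_{\Omega_1}\Phi(x,|Dw|)\dd\nu<\infty$.
\end{proposition}

\begin{proof}
For a large integer $T$ let $X_T=X\cap\{\tau<T\}$, intersected with $B_{2-1/T}$ if $\zeta=0$. Let $0\le\varsigma(\vartheta)\le1$ be smooth, equal to $0$ for $\vartheta\le9/20$ and to $1$ for $\vartheta\ge11/20$. Let $0<\eps\le1$, and let $v_T=ue^{w_T}$ solve \eqref{eq:1} in $X_T$ with boundary values $ue^{\eps\varsigma}$. By (F2), $w_T$ is axially symmetric and $0\le w_T\le\eps$.

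Fix a side. Let $z=w_T$ on the first side and $z=\eps-w_T$ on the second. Then $z=0$ on $\{\tau=T,\ y\le3\}$, and we extend $z$ by zero to $\{\tau>T,\ y\le3\}$. Put
$$e_k=e^{-\kappa k}\int_{\Omega_k}\Phi(x,|Dz|)\dd\nu,$$
so that $e_T=0$. For $1\le k<T$ we estimate $e_k$ by $e_{k+1}$, with constants independent of $k$, $T$ and $\eps$.

\medskip\noindent{\bf Step 1: decay along the bands.}
For $\tau\ge k+8$, both bands of $W_k$ lie in $\Omega_{k+1}$. By Lemma~\ref{lem:geo}(a), on this part of them
$$\iint\lambda^{k-\hat\tau}|\pd_{\hat\tau}z|^q\dd\hat\tau\dd\hat s\le Ce_{k+1}.$$
So each band contains a curve $\hat s=s_\pm$ on which the $\hat\tau$-integral is at most $Ce_{k+1}$. Integrate back from $\tau=T$ and use H\"older's inequality. For $n\ge8$ we get
$$z\le z_n:=C(e_{k+1}\lambda^n)^{1/q}\qquad\mbox{on }\{\hat s=s_\pm,\ \tau\ge k+n\}.$$

\medskip\noindent{\bf Step 2: decay between the bands.}
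Let $8\le n<T-k$ and $\tilde z=(z-z_n)_+$. For $0<\ell\le1/8$, let $\mathcal E(\ell)$ be the integral of $\Phi(x,|D\tilde z|)\dd\mu$ over
$$\{s_-<s<s_+,\ |\tau-k-n-\tfrac58|<\ell\}.$$
Here $H=\mathrm{id}$, and $\tilde z=0$ for $s=s_\pm$. We apply \eqref{eq:C2} with cutoffs depending on $\tau$ only. A cutoff of bounded slope gives $\mathcal E(1/16)\le C\eps^q$. Cutoffs of slope $5^n$, combined with Lemma~\ref{lem:geo}(c), give
$$\mathcal E(\ell)\le C\big(\mathcal E(\ell+5^{-n})-\mathcal E(\ell)\big)\qquad(\ell\le1/16).$$
That is, $\mathcal E(\ell)\le\frac C{C+1}\mathcal E(\ell+5^{-n})$, as in Widman's hole-filling argument. By iteration, $\mathcal E(1/32)\le C\eps^q\exp(-c5^n)$.

The same bound holds for the integral over some segment $\tau=\mathrm{const}$ joining the two curves. Since $\Phi(x,\xi)\ge c\min\{\xi^2,\xi^p\}$, inequality \eqref{eq:jensen} with $\delta=1$ gives $\tilde z^{\bar q}\le C\eps^q\exp(-c5^n)$ on that segment. Apply the maximum principle in the region bounded by the segment, the two curves and $\{\tau=T\}$. With $Y_k=e_{k+1}+\eps^{q^2/\bar q}$, we obtain
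\begin{equation}\label{eq:wall}
z\le C(Y_k\lambda^n)^{1/q}\qquad\mbox{on }\{|\hat s-k|\le\tfrac1{40},\ \tau\ge k+n+1\},\quad n\ge8.
\end{equation}
For $n\ge T-k$ this is trivial.

\medskip\noindent{\bf Step 3: cutting off at the wall.}
For $n\ge12$ put $\xi_n=\min\{1,C(Y_k\lambda^n)^{1/q}\}$. By \eqref{eq:wall} we can choose $C$ so that $z\le\xi_n$ on $\{|\hat s-k|\le1/40,\ \tau\ge k+n-3\}$. Let $\gamma_n$ correspond to $\xi_n$ in Lemma~\ref{lem:geo}(b), and put
$$\eta_n=\big(1-\gamma_n^{-1}\dist(\cdot,\,\Omega_k\cap\{0\le\tau-k-n\le1\})\big)_+.$$
Let $\eta_0$ be a cutoff of bounded slope which equals $1$ on $\{k\le\tau\le k+12,\ y\le2\}$ and vanishes outside $\{k-1<\tau<k+13,\ y<3\}$. Let $\eta$ be the maximum of $\eta_0$ and all the $\eta_n$.

Then $\eta=1$ on $\Omega_k$. At almost every point where $D\eta\ne0$, either $D\eta=D\eta_0$, or $D\eta=D\eta_n$ for some $n\ge12$ and the point is outside $\Omega_k$. In the second case the point is within distance $\gamma_n$ of $W_k\cap\{|\tau-k-n|\le2\}$. So \eqref{eq:C2}, Lemma~\ref{lem:geo}(b) and \eqref{eq:kappa} give
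\begin{equation}\label{eq:rec}
e_k\le C\eps^q+C\sum_{n\ge12}e^{\kappa n}\Lambda^n(Y_k\lambda^n)^{q_1/q}\le C_1\eps^{q^2/\bar q}+C_1e_{k+1}^{q_1/q}.
\end{equation}

\medskip\noindent{\bf Step 4: conclusion.}
Choose $e_*>0$ with $C_1e_*^{q_1/q}\le e_*/2$, and then $\eps$ with $C_1\eps^{q^2/\bar q}\le e_*/2$. By \eqref{eq:rec} and downward induction from $e_T=0$, we have $e_k\le e_*$ for all $k\ge1$. So $e_1$ is bounded, and \eqref{eq:wall} holds for $k=1$, uniformly in $T$. By (F1), a subsequence of $v_T$ converges in $C^1_{\rm loc}(X)$ to the required solution.
\end{proof}

\begin{corollary}\label{cor:two}
In cases (A) and (B) there are a continuous $V_\infty$ on $\R^d\sm\{0\}$ with $|x|^p|V_\infty|\le C$, and positive solutions $u_\infty\le v_\infty\le e^\eps u_\infty$ for this potential, such that
$$v_\infty=u_\infty\ \mbox{ for }\vartheta\le\tfrac14,\qquad v_\infty=e^\eps u_\infty\ \mbox{ for }\vartheta\ge\tfrac34.$$
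\end{corollary}

\begin{proof}
Shift $\tau$ by integers $j\to\infty$, which is a dilation, and normalize $u$. In the limit, $u_\infty$ is given by \eqref{eq:f} with the sum over all $k\in\mathbb Z$, and with $h$ and $H$ extended to all $\tau$ by their shift rules. By the estimates in Lemma~\ref{lem:V}, the rescaled potentials converge locally uniformly. Along a subsequence, the shifts of $w$ converge in $C^1_{\rm loc}$ to some $w_\infty$, and $v_\infty=u_\infty e^{w_\infty}$ is a solution.

The energy in $\Omega_1$ is finite and $\kappa>0$, so $Dw_\infty=0$ in $\{\hat y<0\}$. The shifts of $W_1$ converge to $\{\hat y=0\}$. Hence on $\{\hat y\le0\}\supset\{y\le-1\}$, the function $w_\infty$ equals $0$ on the first side and $\eps$ on the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neg} for isolated $\zeta$]
(a) The solutions $u,v$ of Proposition~\ref{prop:ex} are not proportional. If $X=\R^d$, every positive solution has minimal growth, by weak comparison. If $X=B_2\sm\{0\}$, then near $\pd B_2$ we have $V=0$ and $u,v\le C\dist(\cdot,\pd B_2)$. So (F1) and Lemma~\ref{lem:min} show that both have minimal growth.

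(b) If $p\ne d$, then one of the points $0,\infty$ is not $p$-parabolic. Thus Corollary~\ref{cor:two} applies whenever $p>4$ or $p\notin\{2,d\}$. It shows that neither $0$ nor $\infty$ is regular for $V_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scp}]
In the plane, Corollary~\ref{cor:two} applies for every $p\ne2$. Regard the planar functions as functions on $\R^d$. Then take a closed ball which avoids $\{0\}\times\R^{d-2}$ and meets the interiors of both sectors.
\end{proof}

\begin{remark}
In case (A), $L$ does not depend on $\beta$, and $|x|^p|V|=O(\beta^{p-1})$ near $\zeta$ as $\beta\to0$. So the hypothesis $|x|^pV\to0$ of \cite[Theorem 1.1]{FP} cannot be replaced by smallness of $\limsup|x|^p|V|$. Our examples need a nonzero potential, and they say nothing about strong comparison for $p$-harmonic functions.
\end{remark}

\section{The nonisolated singularity case}\label{sec6}

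\begin{proof}[Proof of Theorem~\ref{thm:neg} for a half-space]
Let $X=\{\vartheta<\pi/2\}$, and start from Corollary~\ref{cor:two}. There is $\gamma\in\R$, equal to $0$ in case (A), such that $|x|^{-\gamma}u_\infty$ is $1$-periodic in $\tau$. For $\vartheta\ge3/4$, $u_\infty$ is smooth and radial. We modify it in $\{1<\vartheta<\pi/2\}$ to a positive function $u$ which vanishes on $\pd X\sm\{0\}$.

If $p>2$, take a $p$-harmonic function $|x|^\gamma U(\vartheta)$ near $\vartheta=\pi/2$ with $U(\pi/2)=0>U'(\pi/2)$. It exists because the ordinary differential equation for $U$ is regular while $U'\ne0$. Join it to $u_\infty$ by a smooth partition of unity in $\vartheta$.

If $p<2$, then $u_\infty=1$ for $\vartheta\ge3/4$. Take $u=U(\vartheta)$ decreasing from $1$ to $0$ on $[1,\pi/2]$, such that $|U'|^{p-1}\sin^{d-2}\vartheta$ is smooth, zero near $1$, and a positive constant near $\pi/2$.

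In both cases the potential \eqref{eq:V} is continuous and vanishes near $\pd X\sm\{0\}$. Also $|x|^pV$ is periodic in $\tau$, hence bounded. Since $w_\infty$ is constant where $u_\infty$ was changed, $v=ue^{w_\infty}$ is a second solution. The quotient $v/u$ has no limit at $0$ or at $\infty$, which proves (b).

Finally, $|\nabla v|+v/\dist(\cdot,\pd X)\le C|x|^{\gamma-1}$, and likewise for $u$. The measure $|x|^{p(\gamma-1)}\dd x=e^{\kappa\tau}\dd\mu$ is finite away from the point $\zeta$ used in the construction. So (a) follows from Lemma~\ref{lem:min}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos} for nonisolated $\zeta$]
We extend the results of Section~\ref{sec3}. Let $u,v$ be an oscillating pair, take $\bar f$ along a nontangential ray, and put $\delta=\min\{1,\dist(x,\pd X)/|x|\}$.

The boundary Harnack inequality of \cite{BBV} gives $u\asymp v\asymp e^{\bar f}\delta$ near $\zeta$. By (F1), $e^{-\bar f(t_1)}u$ and $e^{-\bar f(t_1)}v$ are uniformly $C^{1,\alpha}$ up to $\pd X$ on the rescaled slabs $\{t_1\le t\le t_1+1\}$. It follows that $w$ is uniformly H\"older continuous there, and that $|Df|\asymp1/\delta$ in a {\bf collar} $\{\delta<\delta_0\}$. Put $D_*=\delta D$ and $a_*=\delta^{p-2}a$. In place of \eqref{eq:basic} we have
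$$|D_*f|+|D_*w|\le C,\qquad a|D\psi|^2\dd\nu\asymp\rho\,a_*|D_*\psi|^2\dd\mu,\qquad c|D_*w|^{\bar q}\le a_*|D_*w|^2\le C,$$
and $a_*\asymp1$ in the collar.

Let $U$ be a distant rescaled slab of fixed length, or a component of its collar. These domains are uniformly Lipschitz. With $\psi_U$ the mean of $\psi$ and $r=2d/(d+1)$,
\begin{equation}\label{eq:wp}
\|\psi-\psi_U\|_{L^j(U)}\le C\|D_*\psi\|_{L^j(U)}\quad(j=1,r),\qquad\|\delta(\psi-\psi_U)\|_{L^2(U)}\le C\|D_*\psi\|_{L^r(U)}.
\end{equation}
The first is the Poincar\'e inequality with the gradient weighted by the distance to the boundary \cite{BS}. The second follows by applying Sobolev's inequality to $\delta(\psi-\psi_U)$. The mean may be dropped if $\psi$ vanishes on a ball of fixed size.

\medskip\noindent{\bf Lemmas \ref{lem:cacc} and \ref{lem:dich}--\ref{lem:path}.}
Lemma~\ref{lem:cacc} holds with no condition on $\pd X$. Indeed, an extra cutoff in the layer $\{\eps<\delta<2\eps\}$ adds $O(\eps)$ to the right sides. So Lemmas~\ref{lem:dich} and~\ref{lem:path} hold with the same proofs, using \eqref{eq:wp}.

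Decrease $\delta_0$ if necessary. By H\"older continuity of $w$, we can push the path of Lemma~\ref{lem:path} into $\{\delta\ge2\delta_0\}$, keeping $w>(m+M)/2$ within a fixed distance of it.

In Lemma~\ref{lem:low}, choose the bounded sets $X_j$ to contain $X\cap\{-3<t<0\}$ and to touch $\pd X$ only where $t>-4$. Then $V$ is bounded on $X_j$. By (F1), $u_j\to u$ in $C^1$ up to $\pd X$ on $\{-2\le t\le-1\}$. The rest of that proof is unchanged.

\medskip\noindent{\bf Lemma \ref{lem:cut}.}
We prove \eqref{eq:cut} with $a_*,D_*$ in place of $a,D$. Let $\xi$ be a Lipschitz cutoff depending on $\delta$, equal to $0$ for $\delta\le\delta_0/2$ and to $1$ for $\delta\ge\delta_0$. Put $\tilde f=\xi f+(1-\xi)\bar f$, so that $|D\tilde f|\le C$. Define $C_0$, steepness and $\eta_0$ using $\tilde f$.

If $p\le2$, then $a_*|D_*\eta_0|^2\le C\delta^2$. So $\eta=\eta_0$ works, by \eqref{eq:wp}.

Let $2<p\le4$. Put $\tilde\phi=\xi\phi+(1-\xi)\phi_U$ on each component $U$ of the collar of $S$, and $\tilde\phi=\phi$ elsewhere. Let $J=\tilde\phi\nabla\eta_0$ in $S$. Its curl $\omega$ has compact support in the interior of $S$. By \eqref{eq:wp} in the collar, and as before outside it,
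\begin{equation}\label{eq:collar}
\|\omega\|_r+\|\delta(\phi-\tilde\phi)\|_2\le C\|a_*^{1/2}D_*\phi\|_r.
\end{equation}
Extend $\omega$ by zero and define $Y$ as before. Since $\omega$ is a closed $2$-form, the curl of $Y$ is $\omega$. So $J-Y$ is curl-free in $S$.

Every loop in $S$ is homotopic to a loop near the inner face. There $J=0$, while $Y$ is curl-free in a whole ball about the origin containing that loop. Hence $J-Y=\nabla\Theta$ in $S$ for some Lipschitz $\Theta$. As before, the oscillation of $\Theta$ over the two faces is at most $C\|\omega\|_r$, and we define $\eta$ in the same way. On $\{\phi=1\}$,
$$\nabla(\eta_0-\Theta)=Y+(\phi-\tilde\phi)\nabla\eta_0.$$
Together with \eqref{eq:collar}, this gives the required bound.

\medskip\noindent{\bf Proposition \ref{prop:key}.}
The iteration is unchanged. In the final lower bound, H\"older continuity gives $(\lambda-z)_+\ge\lambda/4$ on a set of measure at least $c\lambda^C$. Then \eqref{eq:wp} again yields $I(k_0+K,0)\ge C^{-K}\rho_0$.

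The theorem now follows as at the end of Section~\ref{sec3}.
\end{proof}

\appendix
\section{A Whitney-type function}

We prove Lemma~\ref{lem:wh}. The construction is that of Whitney \cite{Wh}, arranged to give infinitely many disjoint critical arcs.

\begin{proof}[Proof of Lemma~\ref{lem:wh}]
Let $\ell$ be a large integer, $K=2\ell^2$ and $\lambda=1/(4\ell)$. Define $\alpha<1$ by $\lambda^{1+\alpha}=1/K=8\lambda^2$. Then $\alpha\to1$ as $\ell\to\infty$, so we may assume $\alpha>2/(p-2)$.

Divide $\mathcal R$ into a $2\ell\times2\ell$ grid. In the middle of each cell place a copy $S_{ij}\mathcal R$, where $S_{ij}x=\lambda x+c_{ij}$, $1\le i\le K$ and $j\in\{0,1\}$. Let $T_1,\dots,T_K$ be increasing affine maps of slope at most $1/5$ which take $[0,\frac12]$ to disjoint subintervals of $(0,\frac12)$, ordered from left to right. Put
$$T_{ij}(\tau,y)=\big(T_i\tau,\ (y+4j)/5\big).$$
The rectangles $T_{ij}\mathcal R$ are also disjoint and interior to $\mathcal R$. By the isotopy theorem for disjoint, equally oriented discs \cite[Chapter 8]{Hi}, there is a diffeomorphism $\Psi$ of $\mathcal R$ which is the identity near $\pd\mathcal R$ and equals $T_{ij}S_{ij}^{-1}$ near $S_{ij}\mathcal R$.

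For a word $\mathbf i$ of $n$ pairs $(i,j)$, let $S_{\mathbf i}$ and $T_{\mathbf i}$ be the corresponding compositions. Let $G_n$ be the union of the rectangles $S_{\mathbf i}\mathcal R$, and $E=\bigcap G_n$. Put $H_0=\mathrm{id}$. Let $H_{n+1}=T_{\mathbf i}\Psi S_{\mathbf i}^{-1}$ on $S_{\mathbf i}\mathcal R$, and $H_{n+1}=H_n$ off $G_n$.

By induction, $H_n$ is a diffeomorphism equal to $T_{\mathbf i}S_{\mathbf i}^{-1}$ near $S_{\mathbf i}\mathcal R$, and $\|H_n^{\pm1}\|_{C^2}\le C\Lambda_0^n$ for some $\Lambda_0$. Also $|H_{n+1}^{\pm1}-H_n^{\pm1}|\le C5^{-n}$. So $H_n$ converges to a homeomorphism $H$. It is H\"older continuous, because $|H(x)-H(x')|\le C\Lambda_0^n|x-x'|+C5^{-n}$ for every $n$.

Take $\psi_0$ as in (a), and $\varrho_0\in C_0^\infty(-1,2)$ equal to $1$ near $[-\frac15,\frac65]$. Put
\begin{gather*}
\psi_{n+1}=K^{-1}\sum_i\psi_n\circ T_i^{-1},\qquad\varrho_{n+1}(y)=\varrho_n(5y)+\varrho_n(5y-4),\\
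h_n^*=\psi_0(\tau)+\sum_{l<n}(\psi_{l+1}-\psi_l)(\tau)\,\varrho_l(y),\qquad h_n=h_n^*\circ H_n.
\end{gather*}
Let $\mathbf i$ have length $n$. On $T_{\mathbf i}\mathcal R$ there is a constant $c_{\mathbf i}$ with $h^*_{n+l}=c_{\mathbf i}+K^{-n}h_l^*\circ T_{\mathbf i}^{-1}$ for $l=0,1$. Outside these rectangles $h_{n+1}^*=h_n^*$. Therefore $h_{n+1}-h_n$ vanishes off $G_n$, and equals $K^{-n}(h_1-h_0)\circ S_{\mathbf i}^{-1}$ on $S_{\mathbf i}\mathcal R$. Its derivatives of order $l\le2$ are $O(\lambda^{n(1+\alpha-l)})$. Hence $h=\lim h_n$ belongs to $C^{1,\alpha}$ and satisfies (a).

On $G_n$ we have $|\nabla h_n|\le C\lambda^{n\alpha}$, so $\nabla h=0$ on $E$. On $G_n\sm G_{n+1}$ we have $h=h_{n+1}$, so $|\nabla^2h|\le C\lambda^{n(\alpha-1)}\le C\dist(\cdot,E)^{\alpha-1}$.

Every $\varrho_l$ equals $1$ near $y=5^{-n}$. Let $x\notin E$ be a point with $H(x)$ on this line, and choose $l$ with $x\notin G_l$. Near $H(x)$ we have $h\circ H^{-1}=\psi_l(\tau)$. The $\tau$-coordinate of $H(x)$ lies outside the intervals of generation $l$, where $\psi_l$ is locally constant. So $\nabla h(x)=0$, and (b) is proved.

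Finally, $Z_n$ misses the rectangles $T_{\mathbf i}\mathcal R$ of generation $n+1$, and $\varrho_l=1$ on $Z_n$ for $l\le n$. So on $Z_n$ we have $H^{-1}=H_{n+1}^{-1}$ and $h\circ H^{-1}=\psi_{n+1}(\tau)$. This proves (c).
\end{proof}

\end{document}
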